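# Completeness without complements: μν-expressions over relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Right-linear lattice (RLL) expressions are a notation for alternating parity automata. Das and De axiomatised their equations over ω-languages, where every closed expression has a complement. They asked whether a natural restriction of their axioms is complete for relational models, where complements are unavailable. We answer this question: the laws of distributive lattices, additivity of letters, Park's rules and one *fusion* rule are complete for relations. The same argument axiomatises the whole negation-free modal μ-calculus. It does not use Walukiewicz's completeness theorem, which follows as a corollary. The premise of fusion is universally quantified, and we show that something of this kind is unavoidable: over two or more letters, no finite set of quantifier-free schemes axiomatises the relational theory.

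## 1. Introduction

### 1.1. Axioms for least and greatest fixed points

Park's rules say that $\mu X e$ is a least prefixed point and $\nu X e$ a greatest postfixed point. For least fixed points alone they are often enough, as the completeness theorems for Kleene algebra [Koz94], ordered theories [Ési97] and right-linear algebras [DD24] show.

For both kinds of fixed point together, the central result is Walukiewicz's completeness theorem [Wal00] for Kozen's axiomatisation of the modal μ-calculus [Koz83]. Kaivola [Kai95] proved its linear-time counterpart. Both systems rely on negation. To prove $g\le \nu X f+h$, one applies coinduction to the part of $g$ outside $h$.

Das and De [DD25a] study a syntax without negation, built from letters, joins, meets, $\mu$ and $\nu$. In the model of ω-languages they recover a complement for each closed expression, and so reduce completeness to Kaivola's theorem. This route is closed when letters denote binary relations, since the syntax cannot express the absence of a successor. They leave the relational theory open [DD25a, §6.3]. They also ask whether quantifiers can be avoided in a finite axiomatisation of the language model [DD25a, §6.1].

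### 1.2. Fusion in place of complements

We show that one rule can take over the role of negation:

$$\frac{g(X+h)\le f(X)+h}{\nu X\,g(X)\le \nu X\,f(X)+h}\qquad(X\text{ not free in }h).$$

Our results are as follows.

* Distributive lattices, additive letters, Park's rules and this rule are complete for RLL expressions over relations, including expressions with free variables (Theorem 5(i)).
* Adding the dual rule and Dunn's axioms for boxes gives a complete axiomatisation of the negation-free modal μ-calculus (Theorem 5(ii)). This implies Walukiewicz's theorem (Corollary 15).
* Simply deleting the relationally unsound axioms of Das and De gives an incomplete theory (Example 3).
* Over at least two letters, no finite set of sound quantifier-free schemes is complete for relations (Theorem 17).

### 1.3. Roadmap

Section 2 introduces expressions and relational models, and Section 3 gives the axiomatisation. Section 4 develops a small calculus of systems of equations. Its main lemma is the only place where the completeness proof needs fusion. Section 5 proves completeness and Section 6 proves the negative result. Section 7 contains closing remarks.

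### 1.4. Related work

The plan of our completeness proof is due to Walukiewicz [Wal00]: show, by induction on the nesting of fixed points, that determinisation is provably correct. Enqvist, Seifan and Venema [ESV18] gave an automata-theoretic account of this proof, and Tamura [Tam26] a recent reconstruction. From that line of work and from [Koz83] we also take the idea of giving precedence to older threads. All these proofs take place in classical logic. Our replacement for their use of negation is Lemma 11. Its one-thread case is essentially Santocanale's interpretation of circular proofs by Park's rules [San02]. Direct translations of cyclic proofs with many threads are known to be delicate [Klo23]. A cyclic system for the language model appears in [DD25b].

Fusion is an instance of a familiar law of the fixed point calculus [Bac02], and what we claim as new is its completeness. Dunn [Dun95] axiomatised negation-free modal logic without fixed points. Our countermodels build on the use of open sets in [DD25a]. We know of no earlier complete axiomatisation of either theory in Theorem 5.

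## 2. Right-linear lattice expressions over relations

Let $\mathcal A$ be a finite alphabet, and fix a countably infinite set of variables.

### 2.1. Expressions and their interpretation

**Expressions** are generated by

$$e,f::= X\mid 0\mid\top\mid e+f\mid e\cap f\mid\langle a\rangle e\mid[a]e\mid\mu X\,e\mid\nu X\,e\qquad(a\in\mathcal A).$$

They may have free variables. Those without boxes $[a]$ are the **RLL expressions**; Das and De write $ae$ for $\langle a\rangle e$. We write $e\le f$ for $e+f=f$.

**Definition 1.** A **relational model** is a set $W$ with a relation $R_a\subseteq W\times W$ for each letter. Under a valuation of the variables, expressions denote subsets of $W$. The lattice symbols have their set-theoretic meaning, $\mu$ and $\nu$ denote least and greatest fixed points, and

$$\langle a\rangle U=\{w:\exists w'\,(wR_aw'\wedge w'\in U)\},\qquad [a]U=\{w:\forall w'\,(wR_aw'\Rightarrow w'\in U)\}.$$

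An inequality is **valid** if it holds in every relational model under every valuation.

**Remark 2.** In [DD25a] expressions denote binary relations on $W$, and letters act by precomposition. This is the model on $W\times W$ in which $R_a$ acts on the first coordinate. It is a disjoint union of copies of $W$, so the two semantics validate the same inequalities.

### 2.2. Some laws of relational models

The following principles are sound.

**(1)** The equations of bounded distributive lattices for $(0,\top,+,\cap)$.

**(2)** Additivity: $\langle a\rangle0=0$ and $\langle a\rangle(e+f)=\langle a\rangle e+\langle a\rangle f$.

**(3)** Dunn's laws: $[a]\top=\top$, $\;[a](e\cap f)=[a]e\cap[a]f$, and
$$[a](e+f)\le[a]e+\langle a\rangle f,\qquad \langle a\rangle e\cap[a]f\le\langle a\rangle(e\cap f).$$

**(4)** Park's rules:
$$e(\mu Xe)\le\mu Xe,\qquad \frac{e(f)\le f}{\mu Xe\le f},\qquad \nu Xe\le e(\nu Xe),\qquad\frac{f\le e(f)}{f\le\nu Xe}.$$

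### 2.3. Duality is not enough

Besides (1), (2) and (4), the theory $\mathsf{RLL}_{\mathcal L}$ of [DD25a] says that letters preserve meets and that their ranges partition $\top$. Both statements fail for relations. Its remaining axioms are the *duality* principle

$$\forall X,Y\,\big(\top\le X+Y\Rightarrow\top\le e(X)+f(Y)\big)\ \Longrightarrow\ \top\le\mu Xe+\nu Yf$$

and its counterpart for $\cap$ and $0$. These do not suffice to prove the valid inequality

$$\nu X(P+\langle a\rangle X)\ \le\ \mu X(P+\langle a\rangle X)+\nu X\langle a\rangle X.\tag{5}$$

**Example 3.** Let $N=\{1,2,\dots\}$. Take the subsets of $N\cup\{\infty\}$ that are cofinite if they contain $\infty$, and adjoin a new least element $0$ and a new greatest element $\top$. The result is a complete distributive lattice. For every letter put

$$\langle a\rangle U=\{n+1:n\in U\},\qquad \langle a\rangle0=0,\qquad\langle a\rangle\top=\langle a\rangle(N\cup\{\infty\}),$$

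where $\infty+1=\infty$. This map preserves $0$, $+$ and $\cap$.

Duality holds because $\top$ is join-irreducible: its premise at $X=0$, $Y=\top$ gives $e(0)=\top$ or $f(\top)=\top$. The counterpart holds because $0$ is meet-irreducible. But for $P=\{1\}$ the three fixed points in (5) are $N\cup\{\infty\}$, $N$ and $\varnothing$, so (5) fails.

## 3. An axiomatisation

The **fusion rules** are the following, where $X$ is not free in $h$:

$$\frac{g(X+h)\le f(X)+h}{\nu Xg(X)\le\nu Xf(X)+h}\ (\nu\text{-fusion})\qquad\qquad\frac{f(X)\cap h\le g(X\cap h)}{\mu Xf(X)\cap h\le\mu Xg(X)}\ (\mu\text{-fusion})$$

**Definition 4.** $\mathsf{RLL}_{\mathcal R}$ is the calculus on RLL expressions given by (1), (2), (4) and ν-fusion. $\mu\mathsf{PML}$ is the calculus on all expressions given by (1)–(4) and both fusion rules. Each includes equational logic, with substitution for free variables.

**Theorem 5 (Soundness and completeness).**

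(i) *An inequality between RLL expressions is valid if and only if $\mathsf{RLL}_{\mathcal R}$ proves it.*

(ii) *An inequality between arbitrary expressions is valid if and only if $\mu\mathsf{PML}$ proves it.*

For soundness only fusion needs an argument. Suppose $g(x+h)\le f(x)+h$ for all sets $x$, and let $y=\nu g\setminus h$. Then

$$\nu g=g(\nu g)\le g(y+h)\le f(y)+h.$$

Hence $y\le f(y)$, so $y\le\nu f$ and $\nu g\le\nu f+h$. The other rule is dual.

The same argument derives ν-fusion in $\mathsf{RLL}_{\mathcal L}$ whenever $h$ is closed, since $h$ then has a provable complement. Thus $\mathsf{RLL}_{\mathcal R}$ retains a consequence of complementation that makes sense without complements.

**Example 6.** For $h=\mu X(P+\langle a\rangle X)$, additivity gives $P+\langle a\rangle(X+h)\le\langle a\rangle X+h$. One application of ν-fusion now proves (5).

Until the end of Section 5, fix one of the two calculi and let $L$ be its lattice of expressions modulo provable equality. An **operation** is a map $L^n\to L^k$ given by expressions in $n$ distinguished variables; other free variables act as constants. Operations are monotone, by induction on expressions using (4). An inequality between operations that holds for all arguments holds at fresh variables. It can therefore serve as a premise of fusion.

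We use two standard consequences of (4), see [AN01]. The first is Bekić's principle. Given an operation $f=(f',f_n):L^n\to L^n$, put

$$\check f(z')=\nu z_n\,f_n(z',z_n),\qquad \hat f(z')=f'(z',\check f(z')).$$

Then $\nu f=(\nu\hat f,\check f(\nu\hat f))$ is the greatest postfixed point of $f$. It is a fixed point, and it is an operation in any further arguments. The same holds dually for $\mu$. The second is the rolling rule: $\varphi(\sigma(\psi\varphi))=\sigma(\varphi\psi)$ for composable operations $\varphi,\psi$ and $\sigma\in\{\mu,\nu\}$.

**Lemma 7 (Vector fusion).** *Let $f,g:L^n\to L^n$ be operations and $r\in L^n$. If $g(z+r)\le f(z)+r$ for all $z$, then $\nu g\le\nu f+r$.*

*Proof.* We use induction on $n$, the case $n=1$ being the rule. For fixed $z'$, the rule gives $\check g(z'+r')\le\check f(z')+r_n$. Hence

$$\hat g(z'+r')\le g'(z'+r',\check f(z')+r_n)\le\hat f(z')+r'.$$

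By induction $\nu\hat g\le\nu\hat f+r'$, and so $\check g(\nu\hat g)\le\check f(\nu\hat f)+r_n$. ∎

## 4. Systems of equations

### 4.1. Solutions, cuts and morphisms

**Definition 8.** A **system** $S$ is a finite directed multigraph $(V,E)$ with a priority $\pi(\varepsilon)\ge1$ on each edge and an operation $t_s$ at each node $s$. The arguments of $t_s$ are indexed by the edges leaving $s$, and we write $t_s(Y)$ for $Y\in L^E$. An infinite path is **accepting** if the largest priority occurring infinitely often on it is even.

For $T\subseteq E$ and $z\in L^V$, the **cut** $S[T:=z]$ deletes each edge $\varepsilon\in T$ and fixes the corresponding argument to be $z_{\operatorname{tgt}\varepsilon}$.

The **solution** $|S|\in L^V$ is defined by recursion on $|E|$. If $E=\varnothing$, then $|S|_s=t_s$. Otherwise let $E_d$ be the set of edges of the largest priority $d$, and put

$$|S|=\sigma z.\,\big|S[E_d:=z]\big|,\tag{6}$$

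where $\sigma=\nu$ for even $d$ and $\sigma=\mu$ for odd $d$.

By induction, solutions are given by expressions and are monotone in the $t_s$. Equation (6) also holds for any $d$ above all priorities, since the operation under the binder is then constant.

**Lemma 9 (Cutting).** *If $x=|S|$, then $|S[T:=x]|=x$ for every $T\subseteq E$.*

In particular, for $T=E$, the solution satisfies the equation at every node.

*Proof.* We use induction on $|E|$, the case $E=\varnothing$ being trivial. Let $M$ be the set of edges of largest priority. Assume this priority is even; the odd case is dual. Put

$$\varphi(z)=|S[M:=z]|,\qquad\psi(z)=|S[T:=x][M\setminus T:=z]|.$$

Then $x=\nu\varphi$ and $|S[T:=x]|=\nu\psi$. By induction, for all $z$,

$$|S[M:=z][T\setminus M:=\varphi(z)]|=\varphi(z).$$

At $z=x$ this says $\psi(x)=x$, so $x\le\nu\psi$. At $z=\nu\psi$ we have $x\le z$ and $x\le\varphi(z)$, so monotonicity gives $z=\psi(z)\le\varphi(z)$. Hence $\nu\psi\le x$. ∎

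A **morphism** $\varphi:S\to S'$ maps nodes to nodes and edges to edges, preserving sources, targets and priorities.

**Lemma 10 (Morphisms).** *Let $\varphi:S\to S'$ be a morphism. If $t_s(Y\circ\varphi)\le t'_{\varphi s}(Y)$ for all $s$ and $Y$, then $|S|\le|S'|\circ\varphi$. The same holds with both inequalities reversed.*

*Proof.* We prove the first statement by induction on $|E'|$; the second is dual. The case $E'=\varnothing$ is immediate. Let $d$ be the largest priority of $S'$. By induction, for all $z'$,

$$|S[E_d:=z'\circ\varphi]|\le|S'[E'_d:=z']|\circ\varphi.$$

If $d$ is odd, take $z'=|S'|$. Then $z'\circ\varphi$ is a prefixed point of the operation in (6), and so lies above $|S|$.

If $d$ is even, put $z'_{s'}=\sum_{\varphi s=s'}|S|_s$. Then $|S|\le z'\circ\varphi$, so the display gives $|S|\le|S'[E'_d:=z']|\circ\varphi$. Thus $z'\le|S'[E'_d:=z']|$, and $z'\le|S'|$ by coinduction. ∎

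Applied to an inclusion, Lemma 10 shows that restricting a system to a successor-closed set of nodes does not change the solution there.

### 4.2. Comparing one system with several

The next lemma bounds one solution by a join of others. Think of $U^i$ as a thread that follows the paths of $S$ and is restarted on the edges outside $E^i$.

**Lemma 11 (Threads).** *Let $S$ be a system. Let $U^1,\dots,U^k$, with $k\ge0$, be systems on the same nodes. Suppose $U^i$ has edges $E^i\subseteq E$, its own priorities, operations $u^i_s$ and solution $h^i$. Extend each $Y^i\in L^{E^i}$ to $E$ by setting $Y^i_\varepsilon=h^i_{\operatorname{tgt}\varepsilon}$ for $\varepsilon\notin E^i$. Assume:*

(a) *$t_s(\sum_iY^i)\le\sum_iu^i_s(Y^i)$ for all $s$ and all $Y^i\in L^{E^i}$;*

(b) *every accepting path of $S$ has a suffix that is an accepting path of some $U^i$.*

*Then $|S|\le\sum_ih^i$.*

*Proof.* Write $h=\sum_ih^i$. We use induction on $|E|$. For $E=\varnothing$ the claim is (a).

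We first note that the hypotheses survive certain cuts. Let $T\subseteq E$. Choose vectors $z^i$ such that $z^i=h^i$ whenever $E^i\ne E$, and a vector $z$ with $z\le\sum_iz^i$ at the targets of $T$. Then $S[T:=z]$ and the $U^i[T\cap E^i:=z^i]$ again satisfy (a) and (b). This is clear for (b). For (a), the solutions used to extend the $Y^i$ are unchanged, by Lemma 9. So the new inequality follows from the old one by monotonicity, taking $Y^i_\varepsilon=z^i_{\operatorname{tgt}\varepsilon}$ on $T$.

*Case 1: there are edges $\varepsilon,\varepsilon'$, possibly equal, such that no path from $\operatorname{tgt}\varepsilon$ contains $\varepsilon'$.* Restrict all systems to the nodes reachable from $\operatorname{tgt}\varepsilon$ in $S$. This loses $\varepsilon'$, so the induction hypothesis gives $|S|\le h$ at $\operatorname{tgt}\varepsilon$. Now cut $T=\{\varepsilon\}$ in the original systems, with $z=|S|$ and $z^i=h^i$. No solution changes, by Lemma 9, and the induction hypothesis finishes this case.

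In the remaining cases, some infinite path traverses every edge infinitely often.

*Case 2: the largest priority of $S$ is odd.* Let $T$ be the set of edges with this priority. Cut with $z=h$ and $z^i=h^i$. By induction and Lemma 9, $|S[T:=h]|\le h$. Hence $|S|\le h$ by (6).

*Case 3: the largest priority of $S$ is even.* The path through all edges is accepting. By (b), there is an $i$ such that $E^i=E$ and the largest priority of $U^i$ is even. Let $T$ be the set of edges with that priority in $U^i$, and put $r=\sum_{j\ne i}h^j$.

For arbitrary $y\in L^V$, cut with $z=y+r$, with $z^i=y$, and with $z^j=h^j$ for $j\ne i$. By induction and Lemma 9,

$$|S[T:=y+r]|\le|U^i[T:=y]|+r.$$

Lemma 7 and (6) give $\nu y.\,|S[T:=y]|\le h^i+r=h$. Finally, $|S|$ is a fixed point of $y\mapsto|S[T:=y]|$ by Lemma 9, so $|S|\le h$. ∎

### 4.3. From expressions to automata

**Definition 12.** An **automaton** is a system in which each edge $\varepsilon$ carries a modality $O_\varepsilon$, of the form $\langle a\rangle$ or $[a]$, and each $t_s$ is built by $0,\top,+,\cap$ from variables and **atoms** $O_\varepsilon Y_\varepsilon$.

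**Lemma 13.** *Every expression is provably equal to $|F|_q$ for some automaton $F$ and node $q$. For an RLL expression, $F$ has no boxes.*

*Proof.* We use induction on the expression. Adding a node without incoming edges changes no existing value, by Lemma 10, and the value of the new node is given by its equation. This handles variables, constants and modalities. For $+$ and $\cap$, take the disjoint union and add a node that combines copies of the two root operations.

Consider $\mu Xe$, where $e=|F|_q$. Let $\psi(x)$ be the solution of $F$ with $x$ substituted for $X$. Let $t_q(x,z)$ be the operation at $q$ with the same substitution, reading its edge arguments from $z\in L^V$. Then $e(x)=t_q(x,\psi(x))$.

Put $\varphi(z)=t_q(0,z)$. As $t_q$ is a lattice polynomial in $x$, distributivity gives

$$\varphi(z)\le t_q(x,z)\le\varphi(z)+x.$$

So $e$ and $\varphi\psi$ have the same prefixed points, and $\mu Xe=\mu(\varphi\psi)$.

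Form $F'$ by replacing $X$ in each $t_s$ with $t_q(0,-)$. For this, give $s$ new copies of the edges leaving $q$, all with one odd priority $d$ above those of $F$. Then $|F'[E_d:=z]|=\psi(\varphi(z))$, so $|F'|=\mu(\psi\varphi)$. By the rolling rule, $\varphi(|F'|)=\mu Xe$. It remains to add a node with operation $\varphi$. The case of $\nu$ is dual. ∎

In a relational model, solutions of automata are described by the usual **evaluation game** [EJ91, AN01]. At position $(w,q)$ the players evaluate $t_q$, with Eloise resolving joins and Abelard meets. At a variable or constant, Eloise wins if it holds at $w$ and loses otherwise. At an atom for $\varepsilon$, play moves to $(w',\operatorname{tgt}\varepsilon)$ with $wR_aw'$. The point $w'$ is chosen by Eloise if $O_\varepsilon=\langle a\rangle$ and by Abelard if $O_\varepsilon=[a]$. A player who cannot move loses, and Eloise wins an infinite play if its path is accepting. Then $w\in|F|_q$ if and only if Eloise wins from $(w,q)$.

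## 5. Completeness via determinisation

### 5.1. Determinising an automaton

Fix an automaton $F$ with node set $Q$ and priorities at most $d$. Write each $t_q$ as a meet of **clauses**, each a join of variables and atoms. We identify atoms with their edges.

A **choice** $\chi$ on $K\subseteq Q$ selects a clause $\chi(q)$ of $t_q$ for each $q\in K$. Let $\operatorname{Var}\chi$ be the set of variables in the selected clauses. The **moves** $m$ of $\chi$ are the following sets of edges, each tagged with a modality $O_m$:

* for each letter $a$, the $\langle a\rangle$-move, consisting of all $\langle a\rangle$-edges in the selected clauses (it may be empty);
* for each $[a]$-edge $\varepsilon$ in a selected clause, the $[a]$-move of $\varepsilon$, consisting of $\varepsilon$ and the edges of the $\langle a\rangle$-move.

For a family $Z$ indexed by these moves, put

$$\operatorname{cl}_\chi(Z)=\sum\operatorname{Var}\chi+\sum_mO_mZ_m.$$

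A **trace** in a sequence $m_0m_1\cdots$ of edge sets is a path $\varepsilon_0\varepsilon_1\cdots$ of $F$ with $\varepsilon_j\in m_j$. It is an **$\ell$-trace** if its priorities are at most $\ell$.

For $0\le\ell\le d$, choose a finite deterministic parity automaton $\mathcal D^\ell$ that reads edge sets, with priorities on transitions. It has a state $\iota_q$ for each $q\in Q$. Each state $\alpha$ carries a set $K(\alpha)\subseteq Q$, and:

* $K(\iota_q)=\{q\}$;
* $K(\alpha m)=\{\operatorname{tgt}\varepsilon:\varepsilon\in m,\ \operatorname{src}\varepsilon\in K(\alpha),\ \pi(\varepsilon)\le\ell\}$;
* a sequence is accepted from $\alpha$ exactly when it has an accepting $\ell$-trace starting in $K(\alpha)$.

To obtain $\mathcal D^\ell$, determinise the trace condition from each $q$ [McN66, GTW02], take the product with the subset construction, and keep the reachable states. The third property passes from the $\iota_q$ to all reachable states because parity conditions ignore finite prefixes.

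Given parameters $x_{\ell+1},\dots,x_d\in L^Q$, let $F^\ell$ be $F$ with the edges of each priority $p>\ell$ cut by $x_p$. Put

$$\operatorname{out}^\ell(m)=\sum\{x_{\pi(\varepsilon)}(\operatorname{tgt}\varepsilon):\varepsilon\in m,\ \pi(\varepsilon)>\ell\}.$$

The system $D^\ell$ has the states of $\mathcal D^\ell$ as nodes. For each choice $\chi$ on $K(\alpha)$ and each move $m$ of $\chi$, it has an edge $(\chi,m)$ from $\alpha$ to $\alpha m$, with the priority of that transition. Its operation at $\alpha$ is

$$\bigcap_\chi\operatorname{cl}_\chi\big(m\mapsto Y_{\chi,m}+\operatorname{out}^\ell(m)\big).$$

If $F$ has no boxes, neither does $D^\ell$.

**Proposition 14 (Provable determinisation).** *For all $\ell$, all parameters and all $q$, we have $|D^\ell|_{\iota_q}\le|F^\ell|_q$.*

*Proof.* We use induction on $\ell$.

Let $\ell=0$. The nodes with $K(\alpha)=\varnothing$ form a successor-closed set without accepting paths, and their operations send $0$ to $0$. By Lemma 11 with $k=0$, they have value $0$. Every edge from $\iota_q$ leads to such a node, so

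$$|D^0|_{\iota_q}=\bigcap_\chi\operatorname{cl}_\chi(\operatorname{out}^0).$$

Each conjunct is below the corresponding clause of $|F^0|_q$, by (2) and the law $[a](e+f)\le[a]e+\langle a\rangle f$.

Now let $\ell>0$ and fix $x_{\ell+1},\dots,x_d$.

*Step 1: a reduction.* We choose the remaining parameter $x_\ell$ of $D^{\ell-1}$ and $F^{\ell-1}$ as follows:

$$x_\ell(q)=\begin{cases}|D^\ell|_{\iota_q}&\text{if }\ell\text{ is even},\\ |F^\ell|_q&\text{if }\ell\text{ is odd}.\end{cases}$$

It suffices to prove, for every $q$,

$$|D^\ell|_{\iota_q}\le|D^{\ell-1}|_{\iota_q}.\tag{7}$$

Indeed, the right side is at most $|F^{\ell-1}|_q$ by induction. For even $\ell$ we then get $x_\ell\le|F^{\ell-1}|$, so $x_\ell\le|F^\ell|$ by coinduction. For odd $\ell$ we already have $|F^{\ell-1}|=|F^\ell|$, by the choice of $x_\ell$.

A **thread** is a state $\beta$ of $\mathcal D^\ell$ or of $\mathcal D^{\ell-1}$. Its **level** is $\ell$ or $\ell-1$ accordingly, and its **value** is $|D^\ell|_\beta$ or $|D^{\ell-1}|_\beta$. The **fresh thread** for $q$ is $\iota_q$, taken at level $\ell$ if $\ell$ is even and at level $\ell-1$ if $\ell$ is odd. Its value is at most $x_\ell(q)$. This holds by definition in the even case and by induction in the odd case.

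*Step 2: a system that runs several threads.* We construct a system $G$. A node consists of a state $\alpha$ of $\mathcal D^\ell$ and a list of threads $\beta_i$ whose sets $K(\beta_i)$ cover $K(\alpha)$. An element of $K(\alpha)$ is **owned** by the first thread whose set contains it. We require every thread to own an element. So there are at most $|Q|$ threads, and we give them distinct names $i\in\{1,\dots,|Q|\}$.

The root has $\alpha=\iota_q$ and the single thread $\iota_q$ of level $\ell-1$. We keep only nodes reachable from the root.

Let $\vec\chi$ consist of a choice $\chi_i$ on $K(\beta_i)$ for each thread. It determines a choice $\chi$ on $K(\alpha)$, in which each element uses the clause selected by its owner. For each move $m$ of $\chi$ there is an edge $\gamma=(\vec\chi,m)$, along which thread $i$ makes a move $m_i$ of $\chi_i$:

* If $m$ is the $\langle a\rangle$-move, every thread makes its $\langle a\rangle$-move.
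* If $m$ is the $[a]$-move of $\varepsilon$, the owner of $\operatorname{src}\varepsilon$ makes the $[a]$-move of $\varepsilon$. The other threads make their $\langle a\rangle$-moves.

In both cases,

$$\text{if }\varepsilon\in m\text{ and thread }i\text{ owns }\operatorname{src}\varepsilon,\text{ then }\varepsilon\in m_i.\tag{8}$$

The target of $\gamma$ has first component $\alpha m$. Its list is formed in three stages.

1. Replace each $\beta_i$ by $\beta_im_i$.
2. For each $\varepsilon\in m$ of priority $\ell$ whose source was owned by a thread of level $\ell-1$, insert the fresh thread for $\operatorname{tgt}\varepsilon$. If $\ell$ is odd, insert at the end. If $\ell$ is even, insert after the threads of level $\ell$ and before the thread of level $\ell-1$.
3. Delete the threads that own nothing. Old threads keep their names, and fresh ones receive unused names.

By (8), the list covers $K(\alpha m)$. For odd $\ell$, all threads have level $\ell-1$. For even $\ell$, only the initial thread has that level, and it is last in the list for as long as it survives.

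Give $\gamma$ the priority of the transition from $\alpha$ to $\alpha m$. Give the node the operation

$$\bigcap_{\vec\chi}\operatorname{cl}_\chi\big(m\mapsto Y_{\vec\chi,m}+\operatorname{out}^\ell(m)\big).$$

Forgetting the lists and sending $(\vec\chi,m)$ to $(\chi,m)$ is a morphism $G\to D^\ell$. Under it, each conjunct above becomes a conjunct of the operation at $\alpha$. By Lemma 10,

$$|D^\ell|_{\iota_q}\le|G|_{\mathrm{root}}.\tag{9}$$

*Step 3: one system for each name.* Let $E^i$ be the set of edges of $G$ along which a thread named $i$ at the source survives. The system $U^i$ has these edges, each with the priority of that thread's transition. At a node where the name $i$ is unused, its operation is $0$. Otherwise its operation is

$$u^i(Y^i)=\bigcap_\xi\operatorname{cl}_\xi(n\mapsto V^i_{\xi,n}),$$

where $\xi$ ranges over choices on $K(\beta_i)$, $n$ ranges over the moves of $\xi$, and

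$$V^i_{\xi,n}=\operatorname{out}(n)+\sum\{Y^i_\gamma:\gamma\in E^i\text{ leaves this node and has }\chi_i=\xi,\ m_i=n\}.$$

Here $\operatorname{out}$ is taken at the level of the thread.

Following the thread named $i$ gives a morphism from $U^i$ to the disjoint union of $D^\ell$, $D^{\ell-1}$ and a single node with operation $0$. By Lemma 10, $h^i=|U^i|$ is at most the value of that thread, and it is $0$ where the name is unused. So (7) follows from (9) once we verify the two hypotheses of Lemma 11 for $G$ and the $U^i$.

*Step 4: hypothesis (a).* By distributivity,

$$\sum_iu^i(Y^i)=\bigcap_{\vec\chi}\sum_i\operatorname{cl}_{\chi_i}(n\mapsto V^i_{\chi_i,n}).$$

We compare the two sides of (a) for each $\vec\chi$ separately. For $\gamma=(\vec\chi,m)$ we claim

$$\sum_jY^j_\gamma+\operatorname{out}^\ell(m)\ \le\ \sum_iV^i_{\chi_i,m_i}.\tag{10}$$

If $\gamma\in E^j$, then $Y^j_\gamma$ is a summand on the right. Otherwise $Y^j_\gamma=h^j_{\operatorname{tgt}\gamma}$. This is $0$ unless $j$ names a fresh thread, created for some $\varepsilon\in m$. In that case it is at most $x_\ell(\operatorname{tgt}\varepsilon)$, which by (8) is a summand of $\operatorname{out}^{\ell-1}(m_i)$ for the owner $i$ of $\operatorname{src}\varepsilon$. The summands of $\operatorname{out}^\ell(m)$ also occur on the right, again by (8). This proves (10).

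Now apply $O_m$ to (10). For $O_m=\langle a\rangle$ use additivity. For $O_m=[a]$ also use $[a](e+f)\le[a]e+\langle a\rangle f$, with $e$ the summand of the thread making the box move. In either case the result is at most $\sum_iO_{m_i}V^i_{\chi_i,m_i}$. As $\operatorname{Var}\chi\subseteq\bigcup_i\operatorname{Var}\chi_i$, hypothesis (a) follows.

*Step 5: hypothesis (b).* An accepting path of $G$ carries an accepting $\ell$-trace. We show that eventually one thread always owns the current node of this trace.

Suppose the trace takes an edge whose priority is at most the level of the present owner. By (8), the successor of that thread contains the next node of the trace. So the next owner is the same thread or an earlier one.

If $\ell$ is odd, the trace eventually avoids priority $\ell$, so this observation applies from some time on. Fresh threads are added at the end. Hence the position of the owner never increases, and it decreases whenever the owner changes.

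If $\ell$ is even and the owner at some time has level $\ell$, the same argument applies from then on, because fresh threads are inserted after those of level $\ell$. Otherwise the owner is always the initial thread. The trace then never takes an edge of priority $\ell$, since the next owner would have level $\ell$.

In every case, one thread eventually owns the trace forever, and the priorities of the trace are then at most its level. This thread is never deleted. By (8), its own moves carry a suffix of the trace, so its run is accepting. This proves (b). ∎

### 5.2. Completeness

*Proof of Theorem 5.* Let $e\le f$ be valid. By Lemma 13, write $e=|F|_p$ and $f=|F'|_q$. Let $B$ be the system $D^d$ for $F'$, and let $\beta_0=\iota_q$. Proposition 14 gives $|B|_{\beta_0}\le f$.

We also need a system $A$ and a node $\alpha_0$ with $e\le|A|_{\alpha_0}$. The calculus $\mu\mathsf{PML}$ is invariant under reversing the order and exchanging $+$ with $\cap$, $0$ with $\top$, $\langle a\rangle$ with $[a]$, and $\mu$ with $\nu$. So the dual of Proposition 14 supplies $A$, with $K(\alpha_0)=\{p\}$ and the following description.

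* Choices select conjunctions from disjunctive normal forms.
* For each letter $a$ there is one $[a]$-move, consisting of all selected $[a]$-edges.
* Each selected $\langle a\rangle$-edge $\varepsilon$ has an $\langle a\rangle$-move, consisting of $\varepsilon$ and the selected $[a]$-edges.
* The operation at a node is $\sum_\chi\big(\bigcap\operatorname{Var}\chi\cap\bigcap_mO_mY_{\chi,m}\big)$.
* A path from $\alpha$ is accepting exactly when all its traces from $K(\alpha)$ are accepting.

For $\mathsf{RLL}_{\mathcal R}$ no dual construction is needed. We take $A=F$ in disjunctive normal form, with $K(s)=\{s\}$ and single edges as moves. Then neither $A$ nor $B$ has box moves.

Consider the following game, starting at $(\alpha_0,\beta_0)$. At $(\alpha,\beta)$, Refuter picks a choice $\chi$ for $\alpha$ and a choice $\chi'$ for $\beta$. If $\operatorname{Var}\chi$ and $\operatorname{Var}\chi'$ intersect, Prover wins. Otherwise Prover picks moves of $\chi$ and $\chi'$ with the same modality, and both systems follow them. A player who cannot move loses. Prover wins an infinite play if its path in $A$ is not accepting or its path in $B$ is accepting.

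This is an ω-regular game on a finite graph. Hence one player has a finite-memory winning strategy [BL69].

*Suppose Refuter wins.* Form a relational model whose points are the finite plays that follow this strategy and end at a position $(\alpha,\beta)$. At each point the strategy determines $\chi$ and $\chi'$. The $a$-successors of the point are given by Prover's replies with modality $\langle a\rangle$ or $[a]$. A variable holds at the point if it lies in $\operatorname{Var}\chi$.

Eloise wins the evaluation game for $F$ from the root and $p$. She keeps the current node $s$ of $F$ inside $K(\alpha)$ and selects the conjunction $\chi(s)$, whose variables are true. For an $\langle a\rangle$-edge, she moves to the successor that pairs its move with the $\langle a\rangle$-move of $\chi'$. An $[a]$-edge belongs to every move of $\chi$ with letter $a$, so any successor chosen by Abelard preserves her invariant. An infinite play is then a trace along an accepting path of $A$, and she wins it.

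Dually, Abelard wins the game for $F'$ from the root and $q$. He selects the clause $\chi'(s)$, whose variables are false. For an $[a]$-edge, he pairs its move with the $[a]$-move of $\chi$. An $\langle a\rangle$-edge belongs to every move of $\chi'$ with letter $a$. An infinite play is a trace along a non-accepting path of $B$, and he wins it. Thus the root satisfies $e$ but not $f$, contradicting validity.

*So Prover wins.* Form the finite graph of reachable pairs of a position and a memory state of Prover's strategy. At a node, define $\theta_{\chi,\chi'}$ for each pair of choices as follows. If the choices share a variable, let $\theta_{\chi,\chi'}$ be such a variable. Otherwise Prover's reply defines an edge $\gamma$ with a modality $O$, and we let $\theta_{\chi,\chi'}=OY_\gamma$. Give the node the operation

$$\sum_\chi\bigcap_{\chi'}\theta_{\chi,\chi'}.$$

Let $S_A$ and $S_B$ be the systems with this graph and these operations, and with priorities taken from $A$ and $B$ respectively.

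Under the projection to $A$, each $\theta_{\chi,\chi'}$ becomes a conjunct of the summand for $\chi$. Under the projection to $B$, it becomes a summand of $\operatorname{cl}_{\chi'}$. Lemma 10 therefore gives $|A|_{\alpha_0}\le|S_A|_{\mathrm{root}}$ and $|S_B|_{\mathrm{root}}\le|B|_{\beta_0}$.

Since the strategy wins, every accepting path of $S_A$ is accepting in $S_B$. Lemma 11 with $k=1$ gives $|S_A|\le|S_B|$. Altogether, in $L$,

$$e\le|A|_{\alpha_0}\le|S_A|_{\mathrm{root}}\le|S_B|_{\mathrm{root}}\le|B|_{\beta_0}\le f.\qquad∎$$

### 5.3. Two consequences

First, the classical theorem follows from the negation-free one.

**Corollary 15** (Walukiewicz [Wal00]). *Classical modal logic $\mathsf K$ with Park's rules is complete for the modal μ-calculus.*

*Proof.* This system derives (1)–(4). It also derives both fusion rules, by the soundness argument of Section 3.

Take a valid formula in negation normal form. Replace each negated variable $\neg P_i$ by a new variable $P_i'$, obtaining an expression $f$. By monotonicity, and since truth depends only on reachable points, the inequality

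$$\nu X\Big(\bigcap_i(P_i+P_i')\cap\bigcap_a[a]X\Big)\le f$$

is valid. So it is provable by Theorem 5(ii). Substitute $\neg P_i$ for $P_i'$. The left side becomes provably $\top$, by coinduction. ∎

Second, the relational laws hold well beyond powersets. A **coframe** is a complete lattice in which binary joins distribute over arbitrary meets. The closed sets of a topological space form an example.

**Corollary 16.** *An RLL inequality is valid if and only if it holds in every coframe with operators preserving finite joins.*

*Proof.* In a coframe there is a least $y$ with $\nu g\le y+h$. The soundness argument for ν-fusion works with this $y$, so Theorem 5(i) applies. Conversely, powersets are coframes. ∎

## 6. No finite quantifier-free axiomatisation

As a first-order axiom, fusion has a universal quantifier in its premise, just as the duality axiom of Das and De does. We now show that the relational theory cannot do without something of this kind.

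Extend RLL expressions by **metavariables** $\Phi(e_1,\dots,e_r)$, for $r\ge0$. A **quantifier-free scheme** is a Boolean combination of inequalities between extended expressions. An **instance** replaces each metavariable by an RLL expression with $r$ argument places, avoiding capture. That expression may have further free variables. A scheme is **sound** if all its instances hold in all relational models under all valuations.

The principles (1), (2) and (4) are sound schemes. For example, induction is $\Phi(Y)\le Y\Rightarrow\mu X\Phi(X)\le Y$.

**Theorem 17.** *Suppose $|\mathcal A|\ge2$, and let $\Sigma$ be a finite set of sound quantifier-free schemes. There is a complete distributive lattice with additive operators in which all instances of $\Sigma$ hold but some valid RLL inequality fails. Here $\mu$ and $\nu$ denote least and greatest fixed points in that lattice.*

Consequently $\Sigma$ is incomplete, even with full first-order reasoning and replacement of equals under binders.

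### 6.1. A lattice of open sets

Fix distinct letters $a,b$ and $k\ge1$. Put $f_k(X)=\bigcap_{i=1}^k\langle a\rangle(Q_i\cap X)$ and consider

$$\nu X(P+f_k(X))\ \le\ \mu X(P+\langle a\rangle X)+\nu Xf_k(X).\tag{11}$$

This is valid, by ν-fusion. Indeed, $h=\mu X(P+\langle a\rangle X)$ satisfies $P+f_k(X+h)\le f_k(X)+h$.

Let $W$ consist of **limit points** $\infty_1,\dots,\infty_k$ and **ordinary points** $(n,i,j)$, where $n\ge0$ and $1\le i,j\le k$. The points $\infty_i$ and $(n,i,j)$ have **colour** $i$, and the latter has **height** $n$. The relation $R_a$ consists of the pairs

$$\infty_i\to\infty_{i'},\qquad(n+1,i,j)\to(n,i',j'),\qquad(n,i,j)\to(n,i',j)\ \text{ for }i'\ne j.$$

So from $(n,i,j)$ one can reach any colour except $j$ without losing height. Let $R_b=W\times W$, and let all other relations be empty.

Call $U\subseteq W$ **open** if, whenever $\infty_i\in U$, the set $U$ contains all but finitely many points of colour $i$. The open sets form a topology $\mathcal O_k$. It is closed under $\langle a\rangle$: if an open $U$ contains a limit point, then $\langle a\rangle U$ contains all points of sufficiently large height. The other diamonds take only the values $\varnothing$ and $W$. Thus $\mathcal O_k$ is a complete distributive lattice with additive operators.

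Inequality (11) fails in $\mathcal O_k$. Let $P$ be the set of points of height $0$, and $Q_i$ the set of points of colour $i$.

* The left side is $W$.
* The first summand on the right contains no limit point, since the ordinary points form an open prefixed point.
* The second summand is empty. Suppose $U\subseteq f_k(U)$ has an ordinary point $(n,i,j)$ of least height. This point needs a successor of colour $j$ in $U$, and that successor would have smaller height. So $U$ has no ordinary points, and if $U$ is open it is empty.

Small expressions, however, cannot distinguish $\mathcal O_k$ from the full powerset.

**Lemma 18.** *Interpret the free variables as open sets, and the metavariables as monotone maps on the powerset of $W$ that take only open values. Then every extended expression with fewer than $k$ occurrences of $\langle a\rangle$ denotes, in the powerset, an open set.*

*Proof.* We use the standard evaluation game, whose positions pair a point with a subexpression occurrence. At $(w,\Phi(e_1,\dots,e_r))$, Eloise names sets with $w\in\Phi(U_1,\dots,U_r)$. Abelard then continues from some $(u,e_l)$ with $u\in U_l$.

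If a subexpression is headed by a metavariable, or by a letter other than $a$, then its winning set for Eloise is a value of that operator. This set is therefore open. Declare these positions terminal, with their present winners. Winning strategies remain winning, so no position changes its winner.

There are now finitely many terminal subexpressions, all with open winning sets. Choose $n_0$ such that each of these sets, if it contains $\infty_i$, contains every point of colour $i$ and height at least $n_0$.

A play that starts at a limit point stays among the limit points, and these all have the same $a$-successors. For each occurrence $\langle a\rangle e'$, we may therefore route all moves from the positions $(\infty_i,\langle a\rangle e')$ through one auxiliary position. By positional determinacy [EJ91], Eloise has a strategy, winning wherever she wins, that selects a single colour for each such occurrence. Some colour $j$ is never selected.

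Suppose Eloise wins from $\infty_i$. Start instead at a point of colour $i$ and height $n+1$, with $n\ge n_0$. She copies her strategy, moving to $(n,c,j)$ whenever it moves to $\infty_c$. The first such move is legal because it descends one level, and the later ones because $c\ne j$. The play has the same subexpressions and colours as the copied play, and its heights are at least $n_0$. So she wins it, and the denoted set is open. ∎

### 6.2. Sound schemes hold in the lattice

Soundness of a scheme only concerns definable interpretations of its metavariables. The universal relation lets us remove that restriction.

**Lemma 19.** *In a relational model with $R_b$ universal, a sound scheme holds under every valuation and every monotone interpretation of its metavariables.*

*Proof.* Suppose the scheme fails. We first obtain a finite counterexample.

Mark the points of the model with a new variable. For each metavariable $\Phi$ and each tuple $\vec U$ of subsets, add an unmarked point. Add a $c_\Phi$-edge from $w$ to this point if $w\in\Phi(\vec U)$, and a $d_l$-edge from it to each element of $U_l$. By monotonicity, $\Phi(\vec e)$ is expressed on marked points by $\langle c_\Phi\rangle\bigcap_l[d_l]e_l$.

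Relativise the diamonds of the scheme and the boxes $[d_l]$ to marked points, and read $\langle b\rangle$ as the global modality "at some marked point". The failure of the scheme is then a statement of the classical μ-calculus with a global modality. Conversely, any model of this statement gives a counterexample on its marked points, with $R_b$ universal and monotone metavariables.

This logic has the finite model property. To see this, remove bound variables from under the global modality, working from the innermost binder outwards. Consider $\mu X\psi(X,\theta_1(X),\dots,\theta_m(X))$, where the $\theta_l$ are the maximal global subformulas. Put

$$y_0=\mu X\psi(X,0,\dots,0),\qquad y_{j+1}=\mu X\psi(X,\theta_1(y_j),\dots,\theta_m(y_j)).$$

The vector of truth values of the $\theta_l$ can increase at most $m$ times, so $y_m$ is the required fixed point. The case of $\nu$ is dual. A case distinction on truth values now leaves a Boolean combination of statements that ordinary formulas hold somewhere. This is expressible at a new root, so the usual finite model property [Koz88] applies.

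In a finite counterexample, let new variables $P_w$ denote the singletons $\{w\}$. Each metavariable is then defined by the RLL expression

$$\sum_{\vec U}\ \sum_{w\in\Phi(\vec U)}\Big(P_w\cap\bigcap_l\bigcap_{u\in U_l}\langle b\rangle(P_u\cap X_l)\Big).$$

So an instance of the scheme fails, contrary to soundness. ∎

*Proof of Theorem 17.* Choose $k$ larger than the number of occurrences of $\langle a\rangle$ in any scheme of $\Sigma$. We have seen that (11) fails in $\mathcal O_k$.

Take an instance of a scheme in $\Sigma$ and a valuation in $\mathcal O_k$. They interpret each metavariable as a monotone map on $\mathcal O_k$. Extend this map to arbitrary sets by first taking the interior of each argument.

Every subexpression of the scheme then has the same value in $\mathcal O_k$ as in the powerset, under every valuation by open sets. This follows by structural induction. At a binder, the induction hypothesis says that the two operators agree on open sets. By Lemma 18, the least or greatest fixed point in the powerset is open. It is therefore also the least or greatest fixed point in $\mathcal O_k$.

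The scheme holds in the powerset by Lemma 19, so the instance holds in $\mathcal O_k$. ∎

**Remark 20.** With a third letter $c$, the failing inequality can be made closed. Add isolated points $y_0,\dots,y_{k+1}$, keeping $R_b$ universal, and one $a$-edge $y_1\to y_0$. Draw $c$-edges from every point of colour $i$ to $y_i$, from every point of height $0$ to $y_{k+1}$, and from $y_{i+1}$ to $y_i$ for $i\ge1$. Then $\langle c\rangle$ takes only open values. On the old points, $Q_i$ is defined by $\langle c\rangle^i\langle a\rangle\top$ and $P$ by $\langle c\rangle^{k+1}\langle a\rangle\top$. The rest of the proof is unchanged.

## 7. Concluding remarks and future work

### 7.1. Comparison with ω-algebras

Cohen's ω-algebras [Coh00] do not use plain coinduction. Their rule infers $z\le x^\omega+x^*y$ from $z\le xz+y$, and so builds in inequality (5). Fusion extends this principle from linear operations to arbitrary ones. Theorem 17 shows that, once meets are present, no finite list of such quantifier-free principles can replace it.

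### 7.2. Open questions

Our completeness theorem concerns inequalities without hypotheses. We do not know whether fusion, read as a first-order axiom, also proves every Horn sentence true in relational models. The proof of Theorem 17 uses a second letter and does not cover boxes. So finite quantifier-free axiomatisability remains open for one letter, and for the full negation-free μ-calculus.
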